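\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Curvature Estimates and the Penrose Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\newcommand{\Proof}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}
\maketitle

\begin{abstract}
Bray and Finster bounded the $L^2$ norm of the curvature of an asymptotically flat
3-manifold of non-negative scalar curvature in terms of its mass $m$, outside a set whose
volume depends on the isoperimetric constant. We remove this dependence. Outside a region
of boundary area at most $16\pi m^2$ and a set of volume at most $Cm^3$, the curvature
satisfies $\int|\Rm|^2\le C\sqrt m\,\|\nabla\Rm\|_{L^2}$ with a universal constant $C$.
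The number $16\pi$ is optimal, and no pointwise bound on the curvature is needed. The
corresponding statement holds in all dimensions without a spin assumption, with the optimal
area bound up to dimension seven. The main new step is a uniform isoperimetric inequality,
which we derive from the Penrose inequality.
\end{abstract}

\section{Introduction}
In General Relativity, an isolated system at a moment of time symmetry is described by a
smooth, complete, connected, oriented Riemannian manifold $(M^n,g)$, $n\ge3$, on which we
impose two conditions.
\begin{description}
\item[(I)] The complement of a compact set is diffeomorphic to the exterior of a ball in
$\R^n$, and in the resulting coordinates
\[ g_{ij}-\delta_{ij}=O(|x|^{2-n}),\qquad \partial g_{ij}=O(|x|^{1-n}),\qquad
\partial^2g_{ij}=O(|x|^{-n}). \]
\item[(II)] The scalar curvature $R$ is non-negative and integrable.
\end{description}
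We write $\Rm$ for the Riemann tensor, $|\Sigma|$ for the area of a hypersurface, and
$\omega$ for the area of the unit sphere $S^{n-1}$. The total mass is
\[ m=\frac1{2(n-1)\omega}\lim_{\rho\to\infty}\int_{|x|=\rho}
(\partial_jg_{ij}-\partial_ig_{jj})\,\nu^i . \]
By the Positive Mass Theorem (\cite{SY,W}, and \cite{BW} in general dimension), $m>0$ unless
$M$ is Euclidean space. The horizon of the Schwarzschild manifold of mass $m$ has area
\[ A_m=\omega\,(2m)^{\frac{n-1}{n-2}}, \]
which is $16\pi m^2$ if $n=3$.

Bray and Finster \cite{BF} proved for $n=3$ that a small mass forces the curvature to be
small. Their estimate reads, for test functions $\eta\ge0$,
\begin{equation}\label{old}
\int_{M\setminus Z}\eta\,|\Rm|^2\;\le\;c_1\,m\,\sup_M\big(\eta|\Rm|+|\Delta\eta|\big)
+c_2\sqrt m\,\|\eta\,\nabla\Rm\|_{L^2}.
\end{equation}
The exceptional set satisfies $\Vol(Z)^{1/3}\le Cm/k^2$, where $k$ is the isoperimetric
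constant of $M$. Finster and Kath \cite{FK} extended this to spin manifolds of any dimension,
and Finster and Kraus \cite{FKr} to non-zero second fundamental form. Since $k$ can be
arbitrarily small for a given mass, these results do not bound $Z$ in terms of $m$.
Finster \cite{F} estimated the area of $\partial Z$ without using $k$, at the cost of a volume
bound or a spectral bound for a Dirac operator.

Exceptional sets controlled by the mass alone were found by Dong and Song \cite{DS} for $n=3$,
and recently by Wang and Zhang \cite{WZ} for all $n$, in their proofs of the stability
conjecture of Huisken and Ilmanen \cite{HI}; see also \cite{DS2}. They show that the metric is
$C^0$-close to the Euclidean one outside a set of boundary area at most $CA_m$, with an
unspecified constant $C$. Ilmanen has conjectured that in the three-dimensional stability
problem the area $16\pi m^2$ suffices (see \cite{DS}).

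Here we show that, for the curvature estimate, the only obstruction to a universal volume
bound is a region of boundary area $A_m$. At the same time we remove the spin assumption and
the term $\sup|\Rm|$. By a {\em domain} we mean a compact, possibly empty or disconnected,
$n$-dimensional submanifold with smooth boundary.

\begin{Thm}\label{main}
For every $n\ge3$ there are constants $c_1,\dots,c_4$ with the following property. Every
manifold $(M^n,g)$ satisfying {\rm(I)} and {\rm(II)} contains a domain $B$ and a bounded set
$D$ such that
\begin{equation}\label{new}
\int_{M\setminus(B\cup D)}\eta^2\,|\Rm|^2\;\le\;c_1\,m\,\sup_M|\nabla\eta|^2
+c_2\sqrt m\,\|\eta^2\,\nabla\Rm\|_{L^2}
\end{equation}
whenever $\eta$ is smooth and $\eta$, $\nabla\eta$ are bounded. If $\eta\ge0$, then also
{\rm(\ref{old})} holds with $Z=B\cup D$. The two sets satisfy
\begin{equation}\label{size}
\Vol(D)\le c_3\,m^{\frac n{n-2}},\qquad |\partial B|+|\partial(B\cup D)|\le c_4\,A_m ,
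\end{equation}
and for $3\le n\le7$,
\begin{equation}\label{sharp}
|\partial B|\;\le\;A_m .
\end{equation}
In no dimension can one achieve $|\partial B|\le\vartheta A_m$ with a constant $\vartheta<1$,
whatever the values of $c_1,\dots,c_4$.
\end{Thm}
For spin manifolds with $n\le7$, and thus for all 3-manifolds considered here, the proof
quotes only published results. In the other cases it also uses the preprint \cite{WZ} and, for
$n\ge8$, the preprint \cite{BW}. We do not prove (\ref{sharp}) for $n\ge8$. The Penrose
inequality is now available there \cite{BZ}, but our argument needs smooth isoperimetric
hypersurfaces. We also leave open whether (\ref{sharp}) can be achieved with $D=\emptyset$,
and we make no claim about Ilmanen's conjecture, which concerns Gromov--Hausdorff convergence.
As applications, we improve the dependence on $k$ in \cite{BF,FK} and obtain flatness of
limits of zero mass without an isoperimetric hypothesis.

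\section{Harmonic Frames, the Energy Bound}
From now on $m>0$, since otherwise we can take $B=D=\emptyset$. The letter $C$ denotes
positive constants depending only on $n$. In place of the Witten spinors used in
\cite{BF,FK}, we work with 1-forms which are harmonic for the connection Laplacian
$\Delta=\nabla^i\nabla_i$. They exist on every manifold, and because they minimize the
Dirichlet energy, any comparison form bounds their energy.

We first state two results needed when $M$ is not spin or $n\ge8$. A metric is
{\em harmonically flat} if near infinity it equals $\varphi^{4/(n-2)}\delta_{ij}$ with a
Euclidean harmonic function $\varphi\to1$. The density theorem of Schoen and Yau (see
\cite[Chapter~3]{L}) provides harmonically flat metrics $g_j$ on $M$, satisfying (I) and (II)
in the given chart, such that for some $\beta>(n-2)/2$,
\begin{equation}\label{density}
m(g_j)\to m,\qquad g_j\to g\quad\mbox{in the weighted space }C^1_{-\beta}.
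\end{equation}
In particular, $g_j\to g$ uniformly and $\|\nabla g_j\|_{L^2}\to0$. The second result is taken
from \cite[Section~3 and Theorem~1.2]{WZ}.

\begin{Thm}[Wang--Zhang]\label{wz}
Let $(M,g)$ be harmonically flat, satisfy {\rm(I)} and {\rm(II)}, and have mass $m>0$.
\begin{description}
\item[(a)] There is $\lambda=\lambda(n)\in(0,1]$ such that for each coordinate $x^a$, the
equation ${\rm div}\big(\nabla u/\sqrt{1+|du|^2}\big)=0$ has a smooth solution on $M$ with
\[ u=\lambda x^a+u_0+O(|x|^{9/4-n}),\qquad |\partial^ju_0|\le C(n,j)\,m\,|x|^{3-n-j}. \]
The remainder is estimated in the weighted $C^{3,\alpha}$ norm.
\item[(b)] There is a domain $B$ with $|\partial B|\le CA_m$ and an embedding of
$\overline{M\setminus B}$ into $\R^n$ which changes the lengths of tangent vectors at most by a
factor of two.
\end{description}
\end{Thm}

\begin{Lemma}\label{frames}
There are smooth 1-forms $\Psi^1,\dots,\Psi^n$ on $M$ with $\Delta\Psi^a=0$ and
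$|\Psi^a-dx^a|\to0$ at infinity, whose energy density $e=\sum_a|\nabla\Psi^a|^2$ satisfies
\begin{equation}\label{energy}
\int_Me\;\le\;Cm .
\end{equation}
\end{Lemma}
\Proof
Fix $a$ and a smooth form $\Psi_0$ which equals $dx^a$ near infinity. Let $\cal H$ be the
completion of the compactly supported 1-forms in the norm $\|\nabla\xi\|_{L^2}$. By the Kato and
Sobolev inequalities, ${\cal H}\subset L^{2n/(n-2)}$; the value of the Sobolev constant plays no
role. Let $\Psi^a$ minimize $\int|\nabla\Psi|^2$ in $\Psi_0+\cal H$. Then $\Delta\Psi^a=0$. Since
$\Delta\Psi_0=O(|x|^{-n})$, interior estimates on unit balls show that $|\Psi^a-\Psi_0|\to0$ at
infinity.

A smooth form $\xi$ with $\nabla\xi\in L^2$ and $|\xi|\to0$ belongs to $\cal H$, because the forms
$(1-\varepsilon/|\xi|)_+\,\xi$ have compact support and no larger energy. It therefore suffices to
find a form $\theta$ with $|\theta-dx^a|\to0$ and $\int|\nabla\theta|^2\le Cm$.

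If $M$ is spin, let $\psi_0$ be a constant unit spinor with $i\,\partial_a\cdot\psi_0=\psi_0$. The
Witten spinor $\psi$ asymptotic to $\psi_0$ satisfies $|\psi|\le1$ and $\int|\nabla\psi|^2\le Cm$
(see \cite{W} and \cite[Section~2]{FK}). Hence $\theta(X)=\langle iX\cdot\psi,\psi\rangle$ has the
required properties.

For general $M$ we follow the argument of \cite{WZ}. Assume first that $g$ is harmonically flat,
take $u$ from Theorem~\ref{wz}(a), and put
\[ f=(1+|du|^2)^{-1/2},\qquad \bar g=g+du\otimes du,\qquad \hat g=f^{\frac2{n-1}}\,\bar g . \]
The Gauss equation and the Jacobi equation for $f$ on the minimal graph give
$R_{\bar g}=R+f^2|\nabla^2u|^2_{\bar g}+2f^{-1}\Delta_{\bar g}f$, and therefore
\[ R_{\hat g}=f^{-\frac2{n-1}}\Big(R+f^2|\nabla^2u|_{\bar g}^2
+\frac n{n-1}\,|d\log f|^2_{\bar g}\Big). \]
This function is non-negative and of order $|x|^{2-2n}$. After a linear change of coordinates
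depending only on $n$ and $a$, the metric $\hat g$ satisfies (I). The expansion of $u$ gives
$\limsup|x|^{n-1}|\partial\hat g|\le Cm$, so that $m(\hat g)\le Cm$. Let $v$ solve
$\frac{4(n-1)}{n-2}\Delta_{\hat g}v=R_{\hat g}v$ with $v\to1$ at infinity; then $0<v\le1$. The
metric $v^{4/(n-2)}\hat g$ is scalar flat, and the non-negativity of its mass is the inequality
\[ \int_M\Big(\frac{4(n-1)}{n-2}\,|dv|_{\hat g}^2+R_{\hat g}\,v^2\Big)\,d\mu_{\hat g}
\;\le\;2(n-1)\,\omega\,m(\hat g)\;\le\;Cm . \]
Where $|du|\le3$, the metrics $g$ and $\hat g$ are uniformly equivalent and
$|\nabla^2u|^2\le CR_{\hat g}$. Thus we can take $\theta=\lambda^{-1}v\,\zeta(|du|)\,du$, where
$\zeta$ is a cutoff function equal to one on $[0,2]$ and to zero on $[3,\infty)$.

If $g$ is not harmonically flat, we construct $\theta$ for the metric $g_j$ in (\ref{density}).
Since $|\theta|\le C$, its energy with respect to $g$ is at most
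$Cm(g_j)+C\|\nabla g_j\|_{L^2}^2$, and we choose $j$ large.
\QED

For every $c\in\R^n$, the function $|\sum_ac_a\Psi^a|^2$ is subharmonic and tends to $|c|^2$. By
the maximum principle, the Gram matrix $Q=(\langle\Psi^a,\Psi^b\rangle)$ satisfies $Q\le1$. We
measure the degeneracy of the frame by the function
\[ G={\rm tr}\,(1-Q)=n-\sum_a|\Psi^a|^2 . \]
It is non-negative, tends to zero at infinity, and satisfies
\begin{equation}\label{G}
1-G\le Q\le1,\qquad \Delta G=-2e,\qquad |\nabla G|\le2\sqrt{n\,e}\,.
\end{equation}

\section{Weighted Estimates of the Riemann Tensor}
We use the weight $\chi=(1-2G)_+$. The first estimate bounds the curvature in a negative Sobolev
norm by the mass alone.

\begin{Lemma}\label{dual}
For every smooth, compactly supported 4-tensor $T$,
\[ \Big|\int_M\chi^2\,\langle\Rm,T\rangle\Big|\;\le\;C\sqrt m\;\|\chi\,\nabla T\|_{L^2}. \]
\end{Lemma}
\Proof
By (\ref{G}), the $\Psi^a$ form a coframe on $\{G<1\}$. On the support of $\chi$, the dual frame
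satisfies $|X_a|\le C$ and $|\nabla X_a|\le C\sqrt e$. Up to the sign convention, the Ricci identity
says that
\begin{equation}\label{ricci}
R_{ijkl}=\sum_a(X_a)_l\,(\nabla_i\nabla_j-\nabla_j\nabla_i)\Psi^a_k .
\end{equation}
We insert this and integrate by parts once. Since $\chi\le1$ and $|\nabla\chi|\le C\sqrt e$,
\[ \Big|\int_M\chi^2\langle\Rm,T\rangle\Big|\le C\int_M\chi\,|\nabla T|\sqrt e
+C\int_M\chi\,|T|\,e . \]
To estimate the last term without taking a supremum, we test the equation $\Delta G=-2e$ with the
Lipschitz function $\chi|T|$. As $\langle\nabla\chi,\nabla G\rangle\le0$, this gives
\[ 2\int_M\chi\,|T|\,e=\int_M\langle\nabla(\chi|T|),\nabla G\rangle
\le2\sqrt n\int_M\chi\,|\nabla T|\sqrt e . \]
The claim follows from the Schwarz inequality and (\ref{energy}).
\QED

\begin{Corollary}\label{curv}
The inequalities {\rm(\ref{new})} and, for $\eta\ge0$, {\rm(\ref{old})} hold if the integrals on
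their left sides are taken over the set $\{G\le\frac13\}$.
\end{Corollary}
\Proof
We can assume that $\eta$ has compact support. Indeed, we may multiply it by cutoff functions
which increase to one and whose gradients and Laplacians tend to zero uniformly.

Let $I=\int\chi^2\eta^2|\Rm|^2$. Lemma~\ref{dual} with $T=\eta^2\,\Rm$ gives
\[ I\le C\sqrt m\,\Big(\|\eta^2\nabla\Rm\|_{L^2}+2\sqrt I\,\sup_M|\nabla\eta|\Big). \]
We absorb $\sqrt I$ into the left side. Since $\chi\ge\frac13$ on $\{G\le\frac13\}$, we obtain
(\ref{new}).

For (\ref{old}) we argue as in \cite{BF,FK}. Commuting derivatives and using $\Delta\Psi^a=0$ and
$|\Psi^a|\le1$, we find
\[ \tfrac12\,\Delta e\ge\sum_a|\nabla^2\Psi^a|^2-C\,|\Rm|\,e-C\,|\nabla\Rm|\sqrt e . \]
On $\{G\le\frac13\}$ the sum is at least $C^{-1}|\Rm|^2$, by (\ref{ricci}). We multiply by $\eta$,
integrate, move the Laplacian onto $\eta$, and apply (\ref{energy}).
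\QED
It remains to bound the set where $G$ is large. The next two sections provide the isoperimetric
inequality needed for this.

\section{A Lower Bound for the Mass}
In this section $3\le n\le7$. We abbreviate
\[ \gamma=\frac n{n-1},\qquad p=\frac{2(n-1)}{n-2},\qquad\mbox{so that}\qquad
2-\gamma=\frac2p,\quad 2<p\le4 . \]
We denote the perimeter of a set $E$ by $P(E)$, and define its area radius by
$P(E)=\omega\,r(E)^{n-1}$. Mean curvature is the sum of the principal curvatures, and is positive
for a Euclidean ball. We shall use the Penrose inequality and the mass-capacity inequality, due to
Bray \cite{B} for $n=3$ and to Bray and Lee \cite{BL} for $n\le7$; for the second, see also
\cite{HM}.

\begin{Thm}[Bray, Bray--Lee]\label{penrose}
Let $N^n$, $3\le n\le7$, be a complete manifold with compact boundary which satisfies {\rm(I)} and
{\rm(II)} and has mass $m$. Suppose that $\partial N$, which may be disconnected, is minimal and has
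least area among the hypersurfaces enclosing it. Then
\[ |\partial N|\le A_m\qquad\mbox{and}\qquad\inf_\varphi\int_N|\nabla\varphi|^2\le(n-2)\,\omega\,m , \]
where $\varphi$ runs over the compactly supported Lipschitz functions equal to one on $\partial N$.
\end{Thm}

Let $\Omega\subset M$ be a non-empty domain whose boundary $\Sigma$ has area $A=\omega r^{n-1}$ and
constant mean curvature $h>0$. We assume that every bounded set $E\supset\Omega$ satisfies
\begin{equation}\label{cone}
P(E)\ge A\;y\big(\Vol(E\setminus\Omega)\big),\qquad\mbox{where}\quad
y(s)=\Big(1+\frac{\gamma hs}A\Big)^{1/\gamma}.
\end{equation}
In other words, area grows with volume at least as fast as for the cross sections of a cone. We
want to bound $A$ by $A_m$ up to an error of second order in $h$. For connected surfaces and $n=3$,
such a bound follows from the estimate of the Hawking mass in \cite{HI}. McCormick and Miao
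\cite{MM} proved one for $n\le7$ under a condition on the intrinsic curvature of $\Sigma$. In our
application neither hypothesis is available. The substitute is the following trace inequality.

\begin{Lemma}\label{trace}
Assume {\rm(\ref{cone})}. For every domain $\Omega'\supset\Omega$ with boundary $\Sigma'$ and every
Lipschitz function $\phi\ge0$ on $\overline{M\setminus\Omega}$,
\[ \int_\Sigma\phi^2\;\le\;\int_{\Sigma'}\phi^2+\frac p{2h}\int_{\Omega'\setminus\Omega}|\nabla\phi|^2 . \]
\end{Lemma}
\Proof
Let $U$ be the interior of $\Omega'\setminus\Omega$. For $t\ge0$, let $V(t)$, $\sigma_0(t)$ and
$\sigma_1(t)$ be the measures of the parts of $U$, $\Sigma$ and $\Sigma'$ on which $\phi\ge t$, and
let $\alpha(t)$ be the area of $U\cap\{\phi=t\}$. The boundary of the set
$\Omega\cup(\Omega'\cap\{\phi\ge t\})$ is contained in
\[ (\Sigma\cap\{\phi\le t\})\;\cup\;(\Sigma'\cap\{\phi\ge t\})\;\cup\;(U\cap\{\phi=t\}). \]
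Writing $y=y(V(t))$, we conclude from (\ref{cone}) that $Ay\le(A-\sigma_0+\sigma_1)+\alpha$ for
almost all $t$. The bracket is non-negative, so multiplication by $y^{1-\gamma}\le1$ gives
\begin{equation}\label{level}
\sigma_0-\sigma_1\;\le\;y^{1-\gamma}\,\alpha-A\,(y^{2-\gamma}-1).
\end{equation}
On $U$ we introduce the function $\kappa=(y\circ V\circ\phi)^{1-\gamma}$. The set
$\{V\circ\phi\le s\}$ has volume at most $s$, and $y(s)^{2-2\gamma}$ is decreasing. Together with
$y'=\frac hAy^{1-\gamma}$, this implies
\[ \int_{U\cap\{\phi\ge t\}}\kappa^2\;\le\;\int_0^{V(t)}y(s)^{2-2\gamma}\,ds
\;=\;\frac{pA}{2h}\,\big(y(V(t))^{2-\gamma}-1\big). \]
We insert this in (\ref{level}), multiply by $2t$ and integrate. By the co-area formula,
\[ \int_\Sigma\phi^2-\int_{\Sigma'}\phi^2\le
\int_U\Big(2\kappa\phi\,|\nabla\phi|-\frac{2h}p\,\kappa^2\phi^2\Big)
\le\frac p{2h}\int_U|\nabla\phi|^2 . \]
\QED

We now make $\Sigma$ minimal by a harmonic conformal factor, a standard device (compare \cite{HM}).
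This increases the mass to first order in $h$. The point of the next proof is that, by the
mass-capacity inequality, the least enclosing area increases enough to compensate.

\begin{Lemma}\label{hawking}
Assume {\rm(\ref{cone})} and set $b=hr/(n-1)$. Then
\[ 2m\;\ge\;r^{n-2}\,(1-48\,b^2). \]
\end{Lemma}
\Proof
The manifold $N=\overline{M\setminus\Omega}$ is connected, because filling in a bounded component
would contradict (\ref{cone}). Choosing $\Omega'$ large in Lemma~\ref{trace}, we see that
\begin{equation}\label{coercive}
h\int_\Sigma\varphi^2\le\frac p2\int_N|\nabla\varphi|^2
\end{equation}
for all $\varphi$ in the completion $\dot H^1(N)$ of $C_c^\infty(N)$ in the Dirichlet norm; no
condition is imposed on $\Sigma$. Hence the functional
$p\int_N|\nabla w|^2-h\int_\Sigma(w^2+2w)$ is strictly convex and coercive on $\dot H^1(N)$. Its
minimizer $w$ is non-negative, as one sees by comparing with $|w|$. The function $W=1+w$ satisfies
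\begin{equation}\label{weak}
p\int_N\langle\nabla W,\nabla\varphi\rangle=h\int_\Sigma W\varphi
\qquad\mbox{for all }\varphi\in\dot H^1(N).
\end{equation}
Thus $W$ is smooth and harmonic on $N$, and $p\,\partial_\nu W+hW=0$ on $\Sigma$, where $\nu$ points
out of $\Omega$. Like every decaying harmonic function, $w$ is of order $|x|^{2-n}$, with
corresponding bounds for two derivatives. It follows that $\tilde g=W^{4/(n-2)}g$ satisfies (I) and
(II), that $\Sigma$ is minimal for $\tilde g$, and that the mass of $\tilde g$ is
\begin{equation}\label{flux}
\tilde m=m+2q,\qquad\mbox{where}\qquad(n-2)\,\omega\,q=\Phi:=\frac hp\int_\Sigma W .
\end{equation}
Taking $\varphi=w$ in (\ref{coercive}) and (\ref{weak}) gives $\int_\Sigma w^2\le\int_\Sigma w$. By
the Schwarz inequality, $\int_\Sigma w\le A$, and therefore
\begin{equation}\label{q}
q\le b\,r^{n-2}.
\end{equation}

Let $\Sigma'=\partial\Omega'$ be the outermost hypersurface of least $\tilde g$-area enclosing
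$\Omega$. Since $\Sigma$ is minimal and $n\le7$, the hypersurface $\Sigma'$ is smooth and minimal
(see \cite{B,BL}). So Theorem~\ref{penrose} applies to its exterior $N'$ with the metric
$\tilde g$. We set $\tau=q/\tilde m$.

If $\varphi$ has compact support and equals one on $\Sigma'$, then, $W$ being harmonic,
\[ \Phi^2=\Big(\int_{N'}\langle\nabla W,\nabla\varphi\rangle\Big)^2
\le\int_{N'}\frac{|\nabla W|^2}{W^2}\;\int_{N'}W^2|\nabla\varphi|^2 . \]
The last integral is the Dirichlet energy of $\varphi$ with respect to $\tilde g$. The
mass-capacity inequality thus yields
\begin{equation}\label{cap}
\int_{N'}\frac{|\nabla W|^2}{W^2}\;\ge\;\frac{\Phi^2}{(n-2)\,\omega\,\tilde m}
\;=\;\Phi\,\tau\;\ge\;\frac{hA}p\,\tau .
\end{equation}
Next we take $\varphi=W^{p-1}-W^{-1}$ in (\ref{weak}) and $\phi=W^{p/2}$ in Lemma~\ref{trace}. This
gives
\begin{eqnarray*}
\int_\Sigma W^p&=&A+\frac ph\int_N\big((p-1)\,W^{p-2}+W^{-2}\big)\,|\nabla W|^2,\\
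\int_{\Sigma'}W^p&\ge&\int_\Sigma W^p-\frac{p^3}{8h}\int_{\Omega'\setminus\Omega}W^{p-2}\,|\nabla W|^2 .
\end{eqnarray*}
Since $p^2/8\le p-1$, the combined contribution of $\Omega'\setminus\Omega$ is non-negative. On $N'$
we use $W\ge1$ and (\ref{cap}), and obtain
\[ \int_{\Sigma'}W^p\;\ge\;A+\frac{p^2}h\int_{N'}\frac{|\nabla W|^2}{W^2}\;\ge\;A\,(1+p\tau). \]
The left side is the $\tilde g$-area of $\Sigma'$, which is at most $\omega(2\tilde m)^{p/2}$ by the
Penrose inequality. As $p\le4$, we conclude that
\begin{equation}\label{mt}
2\tilde m\;\ge\;r^{n-2}\,(1+p\tau)^{2/p}\;\ge\;r^{n-2}\sqrt{1+4\tau}\,.
\end{equation}
In particular $\tau\le2b$, by (\ref{q}). Finally, $m=\tilde m(1-2\tau)$ is positive, so (\ref{mt})
implies
\[ \Big(\frac{2m}{r^{n-2}}\Big)^2\ge(1-2\tau)^2(1+4\tau)=1-12\tau^2+16\tau^3\ge1-48\,b^2 . \]
The claim follows because $\sqrt z\ge z$ for $0\le z\le1$.
\QED

\section{Area and Volume Bounds for the Exceptional Set}
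We obtain the domain $B$ as an isoperimetric region. The idea of relating the mass to the function
$P^{\gamma}$ of the enclosed volume goes back to Bray's thesis \cite{B0}. For $n=3$, Jauregui and Lee
\cite{JL} bounded volume in terms of area and mass, with an error term which depends on the
isoperimetric constant. The following inequality has no such dependence.

\begin{Lemma}\label{iso}
There is a domain $B$, with $|\partial B|\le A_m$ if $n\le7$ and $|\partial B|\le CA_m$ if $n\ge8$,
such that every domain $E\subset M$ satisfies
\begin{equation}\label{isoineq}
\Vol(E\setminus B)\;\le\;C_0\,\big(|\partial B|+|\partial E\setminus B|\big)^{\frac n{n-1}},
\end{equation}
where $C_0$ depends only on $n$.
\end{Lemma}
\Proof
If $n\ge8$, we take the domain $B$ of Theorem~\ref{wz}(b) for a metric $g_j$ in (\ref{density}) with
$j$ large, and apply the Euclidean isoperimetric inequality to the image of $E\setminus B$.

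Now let $n\le7$. We rescale so that $2m=1$ and $A_m=\omega$. On the sets of finite volume and
perimeter, we consider the functional
\[ J(E)=\Vol(E)-9\,\omega\,F\big(r(E)^n\big),\qquad F(z)=z+\sqrt{(z-1)_+}\,. \]
Note that $F(z+z')\ge F(z)+z'$ and $F(z)\le\frac32z$ for $z,z'\ge0$.

We first show that $J$ attains its supremum. By (I) and the Euclidean isoperimetric inequality,
there is $\rho_0$ such that
\begin{equation}\label{far}
\Vol(E)\le\omega\,r(E)^n\qquad\mbox{if }E\subset\{|x|>\rho_0\}.
\end{equation}
Cutting an arbitrary set along $|x|=\rho_0$, we get $\Vol(E)\le K+2\omega\,r(E)^n$ with a constant
$K$ depending on $M$. So $J$ is bounded above, and a maximizing sequence $E_j$ has bounded volume and
perimeter. A subsequence converges in $L^1_{\rm loc}$ to a set $\Omega$ of finite volume. By the
co-area formula, we can cut the $E_j$ along spheres whose radii tend to infinity slowly, in such a
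way that the inner parts $E_j'$ and the outer parts $E_j''$ satisfy
\[ E_j'\to\Omega\ \mbox{ in }L^1,\qquad P(E_j')+P(E_j'')\le P(E_j)+o(1). \]
Since $\gamma>1$, also $r(E_j')^n+r(E_j'')^n\le r(E_j)^n+o(1)$. Hence, by (\ref{far}),
\[ J(E_j)\le J(E_j')+\Vol(E_j'')-9\,\omega\,r(E_j'')^n+o(1)\le J(E_j')+o(1). \]
By the lower semicontinuity of the perimeter, $\Omega$ maximizes $J$.

As $F$ is strictly increasing, $\Omega$ has least perimeter for its volume. Since $n\le7$, its
boundary is smooth and has constant mean curvature $h$ \cite{Mo}. By the monotonicity formula and
(I), the boundary has a definite area in every unit ball centered on it. Thus it is compact, and
$\Omega$ is a domain.

We claim that $r=r(\Omega)\le1$. Suppose instead that $t=r^n-1>0$, and write $A=P(\Omega)$ and
$F'=F'(r^n)=1+1/(2\sqrt t)$. The first variation of $J$ vanishes, which means that
\begin{equation}\label{first}
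9\,\gamma\,r\,h\,F'=1,\qquad\mbox{or}\qquad b=\frac{hr}{n-1}=\frac1{9nF'}\,.
\end{equation}
If $E\supset\Omega$, then $J(E)\le J(\Omega)$ forces $r(E)\ge r$. Since $F$ is concave on
$[1,\infty)$, we obtain from (\ref{first})
\[ \Vol(E\setminus\Omega)\le9\,\omega\,F'\,\big(r(E)^n-r^n\big)
=\frac A{\gamma h}\Big(\Big(\frac{P(E)}A\Big)^\gamma-1\Big). \]
This is the condition (\ref{cone}). Lemma~\ref{hawking} now gives
\[ 48\,b^2\;\ge\;1-(1+t)^{-\frac{n-2}n}\;\ge\;\frac{n-2}n\;\frac t{1+t}\,. \]
On the other hand, $(F')^2\ge(1+t)/(4t)$, so that by (\ref{first}),
\[ 48\,b^2\;\le\;\frac{192}{81\,n^2}\;\frac t{1+t}\,. \]
Together, $192\ge81\,n(n-2)\ge243$. This contradiction proves the claim.

We set $B=\Omega$. Then $|\partial B|\le\omega=A_m$, and the inequality
$J(E\cup B)\le J(B)\le\Vol(B)$ yields $\Vol(E\setminus B)\le14\,\omega\,r(E\cup B)^n$. This implies
(\ref{isoineq}).
\QED

Although (\ref{isoineq}) says little about sets much smaller than the Schwarzschild radius, it is
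strong enough to take over the role which the Sobolev inequality plays in \cite{BF}.

\begin{Lemma}\label{volume}
There is a regular value $t\in(\frac14,\frac13)$ of $G$ such that
\[ \Vol\big(\{G\ge t\}\setminus B\big)\le C\,m^{\frac n{n-2}}\qquad\mbox{and}\qquad
\big|\{G=t\}\setminus B\big|\le C\,A_m . \]
\end{Lemma}
\Proof
For $t>0$, let $V(t)$ and $\alpha(t)$ be the volume and the area in question. If $t$ is a regular
value, then $\{G\ge t\}$ is a domain, and by (\ref{G}) and (\ref{energy}),
\[ \int_{\{G=t\}}|\nabla G|=2\int_{\{G\ge t\}}e\le Cm . \]
The co-area formula and the Schwarz inequality thus give
\begin{equation}\label{ode}
\alpha(t)^2\le-Cm\,V'(t)\qquad\mbox{for almost all }t>0 .
\end{equation}
We claim that $V(\frac14)\le Cm^{n/(n-2)}$. This is clear if
$V(\frac14)\le C_0(2|\partial B|)^{n/(n-1)}$. Otherwise (\ref{isoineq}) shows, for all regular values
$t\le\frac14$, first that $\alpha(t)\ge|\partial B|$, and then that
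$V(t)\le C_0(2\alpha(t))^{n/(n-1)}$. Inserting this in (\ref{ode}), we find that the positive,
non-decreasing function $V^{-(n-2)/n}$ has derivative at least $1/(Cm)$ almost everywhere on
$(0,\frac14)$. Integration proves the claim.

Using (\ref{ode}) once more, $\int_{1/4}^{1/3}\alpha^2\,dt\le Cm\,V(\frac14)\le CA_m^2$. By Sard's
theorem we can choose $t$ as required.
\QED

\section{Proof of the Main Theorem and Applications}
We take $B$ from Lemma~\ref{iso} and $t$ from Lemma~\ref{volume}, and set
$D=\{G\ge t\}\setminus B$. These two lemmas give (\ref{size}) and (\ref{sharp}). Since $G<\frac13$
outside $B\cup D$, the curvature estimates of Theorem~\ref{main} follow from Corollary~\ref{curv}.

For the last assertion of the theorem, we attach a long cylinder to a Schwarzschild exterior. The
metric $ds^2+\rho(s)^2g_{S^{n-1}}$ has scalar curvature
\[ R=\frac{n-1}{\rho^2}\Big((n-2)(1-\rho'^2)-2\rho\rho''\Big). \]
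Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ for $s\le0$ and $\zeta=1$ for $s\ge\varepsilon$. We
set $\rho=1$ on $[-\ell,0]$ and continue it to $s>0$ by the equation
\[ 2\rho\rho''=(n-2)\,\zeta\,(1-\rho'^2). \]
At $s=-\ell$ we close the manifold smoothly by a fixed convex cap. Then $R\ge0$. For
$s\ge\varepsilon$ the metric is the Schwarzschild metric with $2m=\rho^{n-2}(1-\rho'^2)$, and this
constant tends to one as $\varepsilon\to0$. Given $\vartheta<1$, we fix $\varepsilon$ such that
$\vartheta A_m<\omega$. The quantities $m$, $\sup|\Rm|$ and $\|\nabla\Rm\|_{L^2}$ are finite and do
not depend on $\ell$.

Let $B$ be a domain with $|\partial B|\le\vartheta A_m$. On $\{s\ge-\ell\}$, the vector field
$\rho^{1-n}\partial_s$ is divergence free and has length at most one. By the divergence theorem,
almost every cross section of the cylinder meets $B$ in a set of area at most $\vartheta A_m$. So the
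part of the cylinder outside $B\cup D$ has volume at least $(\omega-\vartheta A_m)\,\ell-\Vol(D)$. On
the cylinder, $|\Rm|$ is a positive constant. If $\Vol(D)$ is bounded in terms of $m$, then both
(\ref{old}) and (\ref{new}) fail for $\eta=1$ and large $\ell$. This completes the proof of
Theorem~\ref{main}.
\QED

If the isoperimetric constant $k=\inf_E|\partial E|/\Vol(E)^{(n-1)/n}$ is known, we can use it to
bound the volume of $B$. Since $k$ never exceeds its Euclidean value, (\ref{size}) gives the
following result.

\begin{Corollary}
The exceptional set $Z=B\cup D$ of Theorem~{\rm\ref{main}} satisfies
\[ \Vol(Z)\le C\,m^{\frac n{n-2}}\;k^{-\frac n{n-1}} . \]
\end{Corollary}
In \cite{BF,FK} the power of $k$ is $-2n/(n-2)$. For $n=3$, the bound $\Vol(Z)^{1/3}\le Cm/k^2$ is
thus improved to $\Vol(Z)^{1/3}\le Cm/\sqrt k$.

Bray and Finster used their estimate to show that a limit of metrics with masses tending to zero
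and uniformly positive isoperimetric constants is flat wherever the convergence is $C^3$. For the
region connected to infinity, the isoperimetric constant of $M$ is not needed, and two derivatives
suffice.

\begin{Corollary}
Let $g_j$ be metrics on $M$ which satisfy {\rm(I)} and {\rm(II)}, whose masses tend to zero, and
which are uniformly equivalent to the Euclidean metric on a fixed exterior region $\{|x|>\rho\}$. Let
$U$ be a connected open set containing this region. If the $g_j$ converge in $C^2_{\rm loc}(U)$ to a
Riemannian metric $g$, then $g$ is flat.
\end{Corollary}
\Proof
Let $\chi_j$ and $Z_j$ be the weights and the exceptional sets of the $g_j$. By (\ref{energy}) and
(\ref{G}), $\|\nabla\chi_j\|_{L^2}\to0$, so a subsequence of the $\chi_j$ converges in
$L^2_{\rm loc}(U)$ to a constant. The sets $Z_j$ are bounded and $|\partial Z_j|\to0$. The relative
isoperimetric inequality in the exterior of a Euclidean ball shows that
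$\Vol(Z_j\cap\{|x|>\rho\})\to0$. Hence the constant is at least $\frac13$. Passing to the limit in
Lemma~\ref{dual}, we obtain $\int\langle\Rm_g,T\rangle=0$ for every smooth $T$ with compact support
in $U$.
\QED
The connectedness of $U$ cannot be dropped. In the example in \cite[Section~5]{BF}, a round sphere is
joined to a Schwarzschild neck of small mass and survives in the limit. In Theorem~\ref{main}, such a
sphere lies in the domain $B$, up to a set of small volume.

\begin{thebibliography}{99}
\bibitem{BZ} Y.~Bi, J.~Zhu, ``Riemannian Penrose inequality in all dimensions,''
arXiv:2605.00680 (2026)
\bibitem{B0} H.~Bray, ``The Penrose inequality in general relativity and volume comparison theorems
involving scalar curvature,'' thesis, Stanford University (1997)
\bibitem{B} H.~Bray, ``Proof of the Riemannian Penrose inequality using the positive mass theorem,''
{\em J.\ Differential Geom.}\ 59 (2001) 177--267
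\bibitem{BF} H.~Bray, F.~Finster, ``Curvature estimates and the positive mass theorem,''
{\em Comm.\ Anal.\ Geom.}\ 10 (2002) 291--306
\bibitem{BL} H.~Bray, D.~Lee, ``On the Riemannian Penrose inequality in dimensions less than eight,''
{\em Duke Math.\ J.}\ 148 (2009) 81--106
\bibitem{BW} S.~Brendle, Y.~Wang, ``A dimension descent scheme for the positive mass theorem in
arbitrary dimension,'' arXiv:2604.08473 (2026)
\bibitem{DS} C.~Dong, A.~Song, ``Stability of Euclidean 3-space for the positive mass theorem,''
{\em Invent.\ Math.}\ 239 (2025) 287--319
\bibitem{DS2} C.~Dong, A.~Song, ``On 3-manifolds with small mass and $L^2$-curvature,''
arXiv:2606.07864 (2026)
\bibitem{F} F.~Finster, ``A level set analysis of the Witten spinor with applications to curvature
estimates,'' {\em Math.\ Res.\ Lett.}\ 16 (2009) 41--55
\bibitem{FK} F.~Finster, I.~Kath, ``Curvature estimates in asymptotically flat manifolds of positive
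scalar curvature,'' {\em Comm.\ Anal.\ Geom.}\ 10 (2002) 1017--1031
\bibitem{FKr} F.~Finster, M.~Kraus, ``Curvature estimates in asymptotically flat Lorentzian
manifolds,'' {\em Canad.\ J.\ Math.}\ 57 (2005) 708--723
\bibitem{HM} S.~Hirsch, P.~Miao, ``A positive mass theorem for manifolds with boundary,''
{\em Pacific J.\ Math.}\ 306 (2020) 185--201
\bibitem{HI} G.~Huisken, T.~Ilmanen, ``The inverse mean curvature flow and the Riemannian Penrose
inequality,'' {\em J.\ Differential Geom.}\ 59 (2001) 353--437
\bibitem{JL} J.~Jauregui, D.~Lee, ``Lower semicontinuity of mass under $C^0$ convergence and
Huisken's isoperimetric mass,'' {\em J.\ Reine Angew.\ Math.}\ 756 (2019) 227--257
\bibitem{L} D.~Lee, {\em Geometric Relativity}, Graduate Studies in Mathematics 201, American
Mathematical Society (2019)
\bibitem{MM} S.~McCormick, P.~Miao, ``On a Penrose-like inequality in dimensions less than eight,''
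arXiv:1701.04805 (2017)
\bibitem{Mo} F.~Morgan, ``Regularity of isoperimetric hypersurfaces in Riemannian manifolds,''
{\em Trans.\ Amer.\ Math.\ Soc.}\ 355 (2003) 5041--5052
\bibitem{SY} R.~Schoen, S.-T.~Yau, ``On the proof of the positive mass conjecture in general
relativity,'' {\em Comm.\ Math.\ Phys.}\ 65 (1979) 45--76
\bibitem{WZ} G.~Wang, Y.~Zhang, ``Stability of the Riemannian positive mass theorem in all
dimensions,'' arXiv:2609.01540 (2026)
\bibitem{W} E.~Witten, ``A new proof of the positive energy theorem,''
{\em Comm.\ Math.\ Phys.}\ 80 (1981) 381--402
\end{thebibliography}

\end{document}
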